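\documentclass[twoside,fleqn]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\I}{\mathrm{i}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\mathrm{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf \LARGE Differentially rotating disks of dust:\\ Arbitrary field strength\\[1cm]}
{\bf Abstract}
\end{center}
\begin{quotation}\noindent
Ansorg found numerically that disks of dust with a Newtonian limit are described by two functions $g$ and $\xi$, through a limit of B\"acklund transforms of a static seed. The known convergence theorem covers weak fields only. Here it is proved that every regular disk of dust has this representation, whatever its rotation law, redshift or ergoregions. No connection to a Newtonian disk is needed. For analytic disks, $g$ and $\xi$ are analytic and the convergence is exponential in the number of B\"acklund parameters.\\
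The same analysis determines the black hole limit. Every disk whose particles follow prograde orbits satisfies $|J/M-M|\le\rho_0$, where $\rho_0$ is its coordinate radius. As $\rho_0/M\to0$, its field tends to the extreme Kerr solution, with an error of order $(\rho_0/M)^2\ln(M/\rho_0)$ that is uniform over all rotation laws.
\end{quotation}

\section{Introduction}
The field of a rigidly rotating disk of dust was approximated by Bardeen and Wagoner \cite{BW} and found in closed form by Neugebauer and Meinel \cite{NM95}. A three-parameter family with differential rotation is due to Ansorg and Meinel \cite{AM00}. For a general rotation law, Ansorg \cite{A01} proposed to apply many B\"acklund transformations to one static seed solution. The seed is given by a function $g$, and the B\"acklund parameters are encoded in a second function $\xi$. His computations indicate that the limits $f(\xi;g)$ of these solutions include every disk that can be deformed into a Newtonian one. That the limit exists was an assumption. It was established for sufficiently weak fields by Ansorg, Kleinw\"achter, Meinel and Neugebauer \cite{AKMN}, who also pointed out that $g$ and $\xi$ might cease to be analytic for more relativistic disks.

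When the radius of the rigidly rotating disk shrinks at fixed mass, its field tends to the extreme Kerr solution. Meinel \cite{M06} showed that black hole limits of uniformly rotating fluids are always of this type. For differential rotation, the same outcome is a conjecture that goes back to \cite{BW}. It is supported in \cite{AM00,A01} by limits taken within particular families of solutions.

Three questions are therefore open:
\begin{itemize}
\item Does the representation $f(\xi;g)$ hold in strong fields, and for disks with no Newtonian limit?
\item Do $g$ and $\xi$ stay analytic, and how fast does the approximation converge?
\item Is the extreme Kerr solution the only limit of a shrinking disk when the rotation is not uniform?
\end{itemize}
Theorem \ref{T1} answers the first two for all regular disks, and Theorem \ref{T2} answers the third for all corotating ones. The rest of this section defines these terms. Section 2 constructs $g$ and $\xi$ from a given disk. Section 3 proves convergence, Section 4 treats the black hole limit, and Section 5 discusses the scope of the results. Local and algebraic arguments are placed in the appendices.

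The linear problem used below is that of Kinnersley and Chitre \cite{KC} and of Hauser and Ernst \cite{HE}. Integrating a linear problem along the axis and the disk is the method of Neugebauer and Meinel \cite{NM03}; for Riemann--Hilbert formulations see also \cite{KR,LF}. What replaces smallness here is positivity. On the disk, the imaginary part of the linear problem has a sign, so arguments familiar from the Weyl theory of canonical systems \cite{Rem} apply.

Throughout, $G_{\rm Newton}=c=1$, and $K$ denotes constants whose value may change.

\subsection{Metric, field equations, and boundary conditions}
In Weyl--Papapetrou coordinates the line element is
\[ds^2=e^{2k-2U}(d\rho^2+d\zeta^2)+h_{jl}\,dx^jdx^l,\qquad x^j=(t,\varphi),\qquad \det h=-\rho^2,\]
with $h_{tt}=-e^{2U}$ and $h_{t\varphi}=-ae^{2U}$. As usual, $e^{2U}$ is negative inside an ergoregion. The vacuum equations read $\nabla\cdot(h^{-1}\nabla h)=0$, where $\nabla$ refers to flat three-space. They are equivalent to the Ernst equation for
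\[f=e^{2U}+\I b,\qquad \rho\,b_{,\zeta}=e^{4U}a_{,\rho},\qquad \rho\,b_{,\rho}=-e^{4U}a_{,\zeta},\]
normalized by $f\to1$ at infinity. In terms of the null vectors
\[\ell_\pm=\partial_t+\Omega_\pm\partial_\varphi,\qquad \Omega_\pm=(-h_{t\varphi}\pm\rho)/h_{\varphi\varphi},\]
they take the form
\begin{equation}\label{null}
\triangle\Omega_\pm=\pm\,\frac{2(\nabla\Omega_\pm)^2}{\Omega_+-\Omega_-}.
\end{equation}
Put $R=\sqrt{\rho^2+\zeta^2}$. A \emph{regular disk of dust}, located at $\zeta=0$, $\rho\le\rho_0$, is a solution with the following properties.
\begin{itemize}
\item[(i)] The functions $h_{tt}$, $h_{t\varphi}/\rho^2$ and $h_{\varphi\varphi}/\rho^2$ are even in $\zeta$. Outside the disk they are analytic in $(\rho^2,\zeta)$ and the vacuum equations hold. Their first derivatives in these variables are H\"older continuous on $\zeta\ge0$, and $h_{\varphi\varphi}/\rho^2>0$ there.
\item[(ii)] For large $R$,
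\[h_{tt}=-1+\frac{2M}{R}+O(R^{-2}),\qquad \frac{h_{t\varphi}}{\rho^2}=-\frac{2J}{R^3}+O(R^{-4}),\]
\[\frac{h_{\varphi\varphi}}{\rho^2}=1+\frac{2M}{R}+O(R^{-2}).\]
These expansions may be differentiated, and $f(0,\zeta)$ is a convergent power series in $1/\zeta$ for large $\zeta$. This is the standard behaviour of an asymptotically flat stationary field \cite{BS}.
\item[(iii)] On the upper face of the disk, the junction conditions for dust hold:
\begin{equation}\label{junction}
h_{jl,\zeta}=-\kappa\,(h_{jl}+2u_ju_l),\qquad h_{jl,\rho}u^ju^l=0.
\end{equation}
Here $u=u^t(\partial_t+\Omega\,\partial_\varphi)$ is the four-velocity, continuous up to the rim, and $\kappa=4\pi\sigma_pe^{k-U}$. The proper surface density $\sigma_p$ is nonnegative, and $\rho_0$ is the outer edge of its support.
\end{itemize}
The disk is called \emph{analytic} if the functions in (i) continue analytically through each face, and $h$ is analytic near the rim in the real and imaginary parts of
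\[\tau=\sqrt{\rho-\rho_0+\I\zeta}.\]
This is analyticity in oblate spheroidal coordinates. It allows the square root behaviour of $\sigma_p$ at the rim that is considered in \cite{A01}.

The second condition in (\ref{junction}) is a quadratic equation for $\Omega$. The disk is called \emph{corotating} if $\Omega$ is the prograde root at every radius, that is,
\begin{equation}\label{corot}
h_{t\varphi,\rho}+\Omega\,h_{\varphi\varphi,\rho}\ge0\qquad(0<\rho\le\rho_0).
\end{equation}
In the Newtonian limit this says $\Omega\ge0$. The opposite sense of rotation is covered by $\varphi\to-\varphi$.

\subsection{The B\"acklund type solutions}
By reflection symmetry it suffices to consider $\zeta\ge0$. For a complex parameter $w$ let
\[r(w)=\sqrt{(w-\zeta)^2+\rho^2},\qquad r\sim w\ \mbox{ as }w\to\infty.\]
The \emph{cut} is the arc $|w|=R$, $\Re w\ge\zeta$. For a point outside the disk it does not meet the segment $\Gamma=[-\I\rho_0,\I\rho_0]$, and $\Re r<0$ on $\Gamma$.

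Now take $\rho_0=1$. A set $\{Y_\nu\}_q$ of $q$ distinct points outside $\Gamma$ is \emph{admissible} if it is invariant under $Y\to-\overline Y$. Given a real function $g$ on $[0,1]$, put
\[\lambda(w)=\frac{r(w)}{w-\zeta+\I\rho},\qquad
\Lambda(w)=(-1)^q\,r(w)\int_{-1}^1\frac{g(x^2)\,dx}{(\I x-w)\,r(\I x)}.\]
Let $\cP$ be a nonzero polynomial of degree at most $2q$ with
\begin{equation}\label{Pcond}
\cP(\lambda)=-e^{\Lambda}\cP(-\lambda)\ \mbox{ at }w=Y_\nu,\qquad
\cP(\lambda)=e^{\Lambda}\cP(-\lambda)\ \mbox{ at }w=\overline Y_\nu.
\end{equation}
The B\"acklund transform \cite{N80} of the static seed $f_0=e^{\Lambda(\infty)}$ is
\begin{equation}\label{fB}
f(\{Y_\nu\}_q;g)=f_0\,\frac{\cP(-1)}{\cP(1)}.
\end{equation}
Cramer's rule turns this into the quotient of determinants used in \cite{A01}; see appendix A there. On the axis, and at the points where some $r(Y_\nu)$ vanishes, the expression is understood by continuity. The parameters are encoded in the function $\xi_q$ defined by
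\begin{equation}\label{xiq}
e^{x\,\xi_q(x^2)}=\prod_{\nu=1}^q\frac{\I Y_\nu-x}{\I Y_\nu+x},\qquad -1\le x\le1.
\end{equation}

\section{The functions $g$ and $\xi$ of a given disk}
\subsection{The linear problem}
Let $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $G=h\epsilon$, so that $G^2=\rho^2$. Define a matrix $H$ by
\[H_{,\zeta}=\tfrac12\left(GG_{,\rho}/\rho+\I G_{,\zeta}\right),\qquad
H_{,\rho}=\tfrac12\left(\I G_{,\rho}-GG_{,\zeta}/\rho\right).\]
Then $dH_{12}=-\frac{\I}{2}df$. By (i), $H_{,\zeta}$ and $H_{,\rho}/\rho$ are regular on the axis and on ergosurfaces. The linear problem for a column vector $\psi$ is
\begin{equation}\label{LP}
d\psi=\left[-\cR\,\frac{dr}{r}+\frac{H_{,\rho}}{\rho}\,d\zeta\right]\psi,\qquad
\cR=H_{,\zeta}-(w-\zeta)\frac{H_{,\rho}}{\rho}.
\end{equation}
It is compatible in vacuum, and with $\psi$ the vector
\begin{equation}\label{star}
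\psi^*(w)=r^{-1}(w-\zeta+\I G)\,\overline{\psi(\overline w)}
\end{equation}
is also a solution (appendix A). For scalar functions we write $\tilde A(w)=\overline{A(\overline w)}$.

On the axis $H_{,\zeta}=\left(\begin{smallmatrix}1&-\I f_{,\zeta}/2\\0&0\end{smallmatrix}\right)$. Hence (\ref{LP}) is solved there by
\begin{equation}\label{axis}
e_1=\left(-\frac{\I}{2}\,\frac{f-1}{w-\zeta},\,1\right)^T,\qquad
e_2=\left(-\frac{\I}{2}\,\frac{f+1}{w-\zeta},\,1\right)^T=e_1^*.
\end{equation}
Continue $E=(e_1,e_2)$ along the circles $R=\mbox{const}$. At each point, $E$ is holomorphic in $w$ off the cut, and $\det E=\I/r$. For large $w$ the bracket in (\ref{LP}) is $dH/w+O(w^{-2})$, so
\begin{equation}\label{winf}
\begin{aligned}
(E_{11},E_{12})&=-\frac{\I}{2w}\,(f-1,\,f+1)+O(w^{-2}),\\
(E_{21},E_{22})&=(1,1)+O(w^{-1}).
\end{aligned}
\end{equation}
In flat space, $e_1=(0,1)^T$ and $e_2=r^{-1}(-\I,w-\zeta)^T$. Multiply the first component by $R$ and parametrize the circles by the polar angle. By (ii), the coefficients and the initial values then differ from the flat ones by $O(1/R)$. Consequently, at fixed $\zeta$ and locally uniformly in $w$ and $\zeta$,
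\begin{equation}\label{far}
\psi=Ae_1+Be_2\quad\Longrightarrow\quad(\rho\,\psi_1,\psi_2)\to(\I B,A)\quad\mbox{as }\rho\to\infty.
\end{equation}

For $\Re w\ge0$ write $x=\Im w$. The system is singular at the point $P_w$ with $\rho=|x|$, $\zeta=\Re w$. On the horizontal ray $L_w$ running outwards from $P_w$, it reads
\begin{equation}\label{ray}
\psi_{,\rho}=-\frac{(x+G)G_{,\rho}+\I(\rho+xG/\rho)G_{,\zeta}}{2(\rho^2-x^2)}\,\psi.
\end{equation}
For $\Re w=0$ the coefficients are taken at $\zeta=0^+$. The following local facts are proved in appendix B.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] The solutions of (\ref{ray}) that are bounded at $P_w$ form a line, spanned by some $\psi=Ae_1+Be_2$. The ratio $m(w)=B/A$ is a locally H\"older continuous map from $\Re w\ge0$ to the Riemann sphere. It is meromorphic at all points outside $\Gamma$, and for $\zeta>0$
\[m(\zeta)=\frac{1-f(0,\zeta)}{1+f(0,\zeta)}.\]
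\item[(b)] At $P_w$, the vector $r\psi^*$ is a nonzero multiple of a real vector and is independent of $\psi$. In particular $A\tilde A-B\tilde B\ne0$.
\item[(c)] Fix a point outside the disk. If $A$ and $B$ are holomorphic near the cut and $B/A=m$, then $\psi$ and $r\psi^*$ are holomorphic in $w$ across the cut.
\end{itemize}
\end{lemma}

\subsection{Positivity}
The vectors $n_\pm=(-\Omega_\pm,1)^T$ satisfy $Gn_\pm=\pm\rho\,n_\pm$ and $\epsilon n_\pm=\ell_\pm$. Write
\[\psi=c_+n_++c_-n_-,\qquad \beta_\pm=-h_{,\zeta}(\ell_\pm,\ell_\pm).\]
On the disk $\beta_\pm=2\kappa\,h(u,\ell_\pm)^2\ge0$, and on the rest of the plane $\zeta=0$ both vanish.

The real part of the coefficient in (\ref{ray}) has trace $-\rho/(\rho^2-x^2)$, and its imaginary part is trace-free. Also $h_{,\zeta}(\ell_+,\ell_-)=0$, because $\det h$ does not depend on $\zeta$. Differentiating $\psi^T\epsilon\overline\psi=2\I\,\Im(\psi_1\overline\psi_2)$ therefore gives
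\begin{equation}\label{mono}
\frac{d}{d\rho}\left[\sqrt{\rho^2-x^2}\;\Im(\psi_1\overline\psi_2)\right]
=\frac{(\rho-x)\beta_+|c_+|^2+(\rho+x)\beta_-|c_-|^2}{2\sqrt{\rho^2-x^2}}.
\end{equation}
For the bounded solution, the bracket vanishes at $P_w$. By (\ref{far}) it tends to $\Re(B\overline A)$ at infinity. This yields a nonlinear Abel transform of the matter distribution:
\begin{equation}\label{Abel}
\Re(B\overline A)=\int_{|x|}^{\infty}\frac{(\rho-x)\beta_+|c_+|^2+(\rho+x)\beta_-|c_-|^2}{2\sqrt{\rho^2-x^2}}\,d\rho.
\end{equation}
For $w=\I x$ the integral is positive if $|x|<\rho_0$ and zero otherwise. Thus $m$ extends by Schwarz reflection to a meromorphic function outside $\Gamma$, with
\begin{equation}\label{refl}
m(-\overline w)=-\overline{m(w)}.
\end{equation}
This is the known reflection property of the axis data \cite{Kor,MN95}. By (ii), $m$ is holomorphic at infinity, with $m=M/w+\I J/w^2+\dots$

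\begin{proposition}\label{P1}
There is a positive measure $\mu$ of compact support such that
\begin{equation}\label{mu}
m(w)=\int\frac{d\mu(x)}{w-\I x},\qquad M=\int d\mu,\qquad J=\int x\,d\mu.
\end{equation}
Outside $[-\rho_0,\rho_0]$ it consists of isolated atoms.
\end{proposition}

\begin{proof}
First, $M>0$. By (\ref{null}), the function $V=\ln(\rho^2/h_{\varphi\varphi})$ satisfies
\[\triangle V=\frac{[\nabla(\Omega_++\Omega_-)]^2}{(\Omega_+-\Omega_-)^2}\ge0\]
outside the disk. Since $V_{,\zeta}\ge\kappa$ on the upper face and $V\sim-2M/R$, Gauss's theorem gives $M>0$.

By (ii) and evenness in $\zeta$, it follows that $\beta_\pm=4M\zeta R^{-3}[1+O(1/R)]\ge0$ for $\zeta\ge0$ and large $R$. Let $D=\{\Re w\ge0,\ |w|\le R_1\}$ with $R_1$ large. For $w\in\partial D$ we then have $\beta_\pm\ge0$ along all of $L_w$.

Choose the bounded solution $\psi\neq0$ continuously over $D$, and put
\[\hat\psi=r\psi^*=\I(x+G)\,\overline{\psi(\overline w)}\quad\mbox{on }L_w.\]
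This vector is continuous and nowhere zero, including at $P_w$. As $x+G$ is real with determinant $x^2-\rho^2$, equation (\ref{mono}) at $\overline w$ shows that
\[\Im\big(\hat\psi_1\overline{\hat\psi_2}\big)\ge0\qquad\mbox{for }w\in\partial D.\]
Now consider
\[Z(w,s)=(1+s)\,\hat\psi_1+\I\hat\psi_2,\qquad\mbox{evaluated at }\rho=|x|+s,\quad s\ge0.\]
At a zero of $Z$ the above imaginary part is negative. So $Z\ne0$ for $w\in\partial D$. For $s=0$, Lemma \ref{L1}(b) gives $Z\ne0$ on all of $D$. The winding number of $Z$ along $\partial D$ is therefore zero for every $s$.

Since $\psi^*=\tilde Be_1+\tilde Ae_2$, we have $Z/r\to\I(\tilde A+\tilde B)$ uniformly on $D$ as $s\to\infty$. The limit has no zero on $\partial D$, by (\ref{Abel}), so its winding number is zero as well. Its zeros in $D$ are the points where the meromorphic function $\tilde m$ equals $-1$, and each counts positively. Hence there are none.

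Thus $(1-m)/(1+m)$ is holomorphic inside $D$, and its modulus is at most $1$ on $\partial D$. The maximum principle gives $\Re m\ge0$ in the right half-plane. Formula (\ref{mu}) is now the Herglotz representation. The statement on the support follows from (\ref{refl}) and the holomorphy at infinity.
\end{proof}

\subsection{The jump matrix}
Take $\rho_0=1$. Superscripts $+$ and $-$ denote limits at $\I x\in\Gamma$ from the right and from the left. The remaining freedom is a common factor of $A$ and $B$.

\begin{proposition}\label{P2}
The functions $A$ and $B$ can be chosen holomorphic outside $\Gamma$, and H\"older continuous up to its two sides, in such a way that
\[\Psi=\begin{pmatrix}A&\tilde B\\B&\tilde A\end{pmatrix}\]
satisfies $\Psi(\infty)=1$, $\det\Psi=1$ and $\Psi^+=\Psi^-\cC$, where
\begin{equation}\label{C}
\cC(x)=\begin{pmatrix}\cosh\theta&e^{x\xi}\sinh\theta\\e^{-x\xi}\sinh\theta&\cosh\theta\end{pmatrix},
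\qquad\theta=-\pi g(x^2),\quad\xi=\xi(x^2).
\end{equation}
Here $g$ is H\"older continuous, $g<0$ on $[0,1)$ and $g(1)=0$. The function $x\,\xi(x^2)$ is real and continuous on $[-1,1]$. If the disk is analytic, then $g$ and $\xi$ are analytic on $[0,1]$.
\end{proposition}

\begin{proof}
Choose a real $c$ for which $m_c=m/(1+\I cm)$ is finite at $\pm\I$. Since $\Re(1/m_c)=\Re(1/m)$, the poles $\I x_j$ of $m_c$ are simple and lie on the imaginary axis outside $\Gamma$. They are finite in number, because $m_c$ is finite and continuous at $\pm\I$ and at $\infty$. Start with
\[(A,B)=(1-\I cm_c,\ m_c)\prod_j\frac{2(w-\I x_j)}{w+\sqrt{w^2+1}}.\]
This pair has no common zero, satisfies $B/A=m$, and obeys
\begin{equation}\label{ABsym}
A(-\overline w)=\overline{A(w)},\qquad B(-\overline w)=-\overline{B(w)}.
\end{equation}
By Lemma \ref{L1}(b) and (\ref{ABsym}), $A\tilde A-B\tilde B$ has no zero on the slit sphere or its boundary. This domain is simply connected. Dividing $A$ and $B$ by the square root that equals $1$ at infinity gives $\det\Psi=1$.

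Using (\ref{ABsym}), the entries of $\cC=(\Psi^-)^{-1}\Psi^+$ are
\begin{align*}
\cC_{21}(x)&=\cC_{12}(-x)=2\,\Re\big[B^+(\I x)\overline{A^+(\I x)}\big],\\
\cC_{11}(x)&=\overline{\cC_{22}(x)}=A^+(\I x)A^+(-\I x)+B^+(\I x)B^+(-\I x).
\end{align*}
By (\ref{Abel}), the off-diagonal entries are positive for $|x|<1$. Hence $|\cC_{11}|^2=1+\cC_{12}\cC_{21}\ge1$. The function $\cC_{11}$ is even, and $\cC(\pm1)=1$. So $\cC_{11}$ has an even, H\"older continuous argument $\omega$ with $\omega(\pm1)=0$.

Multiply $A$ and $B$ by
\[\exp\left(-\frac{\I}{2\pi}\int_{-1}^1\frac{\omega(x)\,dx}{w-\I x}\right).\]
Since $\omega$ is real and even, this preserves (\ref{ABsym}) and the determinant. By the Plemelj formula it multiplies $\cC_{11}$ by $e^{-\I\omega}$. Now (\ref{C}) holds with
\begin{equation}\label{gxi}
\sinh^2\pi g=\cC_{21}(x)\,\cC_{21}(-x),\qquad e^{2x\xi}=\cC_{21}(-x)/\cC_{21}(x).
\end{equation}

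It remains to control the last quotient as $x\to1$. At $P_w$, the vector $r\psi^*$ lies in the image of $x+G$. This image is spanned by $n_+$ for $w=\I$ and by $n_-$ for $w=-\I$. By Lemma \ref{L1}(b), at the rim $c_-\ne0$ in the first case and $c_+\ne0$ in the second. Moreover $h(u,\ell_\pm)\ne0$, since $u$ is timelike. So by (\ref{Abel}), both $\cC_{21}(x)$ and $\cC_{21}(-x)$ are asymptotic to positive multiples of
\[\int_x^1\frac{\kappa\,d\rho}{\sqrt{\rho^2-x^2}}.\]
Their quotient has a finite positive limit. Analyticity is proved in appendix C.
\end{proof}

As a check on the signs, take a weak field and slow rotation. Then $c_\pm\approx\frac12$ and $\beta_\pm\approx8\pi\sigma_p(1\mp\rho\Omega)^2$, and (\ref{Abel}), (\ref{gxi}) give
\[g\approx-4\int_x^1\frac{\sigma_p\,\rho\,d\rho}{\sqrt{\rho^2-x^2}},\qquad
g\,\xi\approx8\int_x^1\frac{\sigma_p\,\Omega\,\rho\,d\rho}{\sqrt{\rho^2-x^2}}.\]
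These are the Newtonian formulas of \cite{A01}, appendix C.1.

\section{Approximation of an arbitrary disk}
\begin{theorem}\label{T1}
Let $f$ be the Ernst potential of a regular disk of dust with $\rho_0=1$, and let $g$, $\xi$ be given by Proposition \ref{P2}.
\begin{itemize}
\item[(a)] For every compact set $\cK$ outside the disk and every $n$, there are $K,\delta_0>0$ with the following property. If an admissible set satisfies
\[\delta:=\max_{|x|\le1}\big|x\,\xi_q(x^2)-x\,\xi(x^2)\big|\le\delta_0,\]
then $f(\{Y_\nu\}_q;g)$ is regular on $\cK$ and
\[\big\|f(\{Y_\nu\}_q;g)-f\big\|_{C^n(\cK)}\le K\delta.\]
Admissible sets with $\delta\to0$ exist. Thus the limit $f(\xi;g)$ exists everywhere outside the disk, does not depend on the approximating sets, and equals $f$.
\item[(b)] If the disk is analytic, there are admissible sets $\{Y_\nu\}_q$ and a number $\varrho>1$ such that
\[\big\|f(\{Y_\nu\}_q;g)-f\big\|_{C^n(\cK)}\le K\varrho^{-q}\]
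for all large $q$. Here $\cK$ may be any compact subset of $\zeta\ge0$ that avoids the rim. In particular, it may contain part of the upper face.
\end{itemize}
\end{theorem}

The proof uses a version of the small norm argument for Riemann--Hilbert problems (see e.g.\ \cite{Deift}). What has to be small is the difference of two jump matrices, not the field.

\begin{lemma}\label{L2}
Fix $(\rho,\zeta)$, and let $\Sigma$ be a smooth arc or a circle that does not meet the cut. Let $\Phi$ be a matrix and $v\not\equiv0$ a row vector with the following properties.
\begin{itemize}
\item $\Phi\,\diag(1,r)$ and $v\,\diag(1,r)$ are holomorphic in $\mathbb C\setminus\Sigma$ and continuous up to its sides, with $\Phi^+=\Phi^-\cC$ and $v^+=v^-\cC'$ on $\Sigma$.
\item $\det\Phi=\I/r$, and $\Phi$ has the expansion (\ref{winf}).
\item $v=-\frac{\I}{2w}(c'-c,\,c'+c)+O(w^{-2})$ for some numbers $c$, $c'$.
\end{itemize}
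Put $\Delta=\Phi^-(\cC'\cC^{-1}-1)(\Phi^-)^{-1}$. If $\sup|\Delta|$ is less than a constant depending only on $\Sigma$, then $c\ne0$ and $|c'/c-f|\le K\sup|\Delta|$.
\end{lemma}

\begin{proof}
The row $y=v\Phi^{-1}$ is holomorphic off $\Sigma$, with $y^+=y^-(1+\Delta)$. At infinity,
\[y_1=c+O(w^{-1}),\qquad y_2=\frac{\I}{2w}\,(cf-c')+O(w^{-2}).\]
With the appropriate orientation of $\Sigma$, it follows that
\[y(w)=(c,0)+\frac1{2\pi\I}\int_\Sigma\frac{y^-\Delta\,dw'}{w'-w}.\]
The boundary values of the Cauchy integral define a bounded operator on $L^2(\Sigma)$. For small $\Delta$, the resulting equation for $y^-$ is solved by its Neumann series, and $\|y^-\|_{L^2}\le K|c|$. So $c=0$ would imply $v\equiv0$. The coefficient of $1/w$ in $y_2$ gives the estimate.
\end{proof}

The series expresses $c'/c-f$ through $\Delta$ alone. If $\Phi^-$ depends smoothly on $(\rho,\zeta)$, the series can be differentiated, and the estimate holds in $C^n$.

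\begin{proof}[Proof of Theorem \ref{T1}]
(a) Put $\Phi=E\Psi=(\psi,\psi^*)$. By Lemma \ref{L1}(c) and Proposition \ref{P2}, it satisfies the hypotheses of Lemma \ref{L2} with $\Sigma=\Gamma$ and the jump (\ref{C}). On $\Gamma$, the matrix $\Phi^-$, its inverse and their derivatives in $(\rho,\zeta)$ are bounded uniformly on $\cK$.

Next consider a point of $\cK$ with $\rho>0$ and all $r(Y_\nu)\ne0$. Let $\cP\ne0$ be any solution of the $2q$ linear conditions (\ref{Pcond}). Define
\[\chi_{1,2}=(w-\zeta+\I\rho)^q\,\cP(\pm\lambda)\,e^{\mp\Lambda/2},\qquad Y(w)=\prod_\nu(w-Y_\nu),\]
\[v=\frac1{2\I r}\left(\frac{\chi_2-\chi_1}{\tilde Y},\ \frac{\chi_1+\chi_2}{Y}\right).\]
The prefactor $(w-\zeta+\I\rho)^q\cP(\pm\lambda)$ is a polynomial in $w$ and $r$, and $r\to-r$ exchanges $\chi_1$ and $\chi_2$. So $v\,\diag(1,r)$ is regular across the cut and at its ends. The conditions (\ref{Pcond}) remove the poles at $Y_\nu$ and $\overline Y_\nu$. At infinity, $v$ has the required form with
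\[c=f_0^{-1/2}\cP(1),\qquad c'=f_0^{1/2}\cP(-1).\]
On $\Gamma$ we have $\Lambda^+-\Lambda^-=2(-1)^q\theta$. Since the set $\{\overline Y_\nu\}$ equals $\{-Y_\nu\}$, we also have $\tilde Y/Y=(-1)^qe^{x\xi_q}$ there. Hence $v^+=v^-\cC_q$, where $\cC_q$ is the matrix (\ref{C}) with $\xi_q$ in place of $\xi$.

Now $|\cC_q-\cC|\le K\delta$, so Lemma \ref{L2} applies for small $\delta$. It shows that $\cP(1)\ne0$ for every nonzero solution of (\ref{Pcond}). Therefore $\cP$ is unique up to a factor, and (\ref{fB}) is well defined and equals $c'/c$. The Neumann series extends this function smoothly to the excluded points and gives the estimate.

To find suitable parameters, approximate $e^{-x\xi/2}$ uniformly on $[-1,1]$ by a real polynomial $S$ of degree $q$ with simple zeros. Write these zeros as $-\I Y_\nu$. For a good approximation they lie outside $[-1,1]$, so $\{Y_\nu\}_q$ is admissible. By (\ref{xiq}), $e^{x\xi_q}=S(-x)/S(x)$, which is close to $e^{x\xi}$.

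(b) Now $g(x^2)$ and $e^{-x\xi/2}$ are holomorphic near $[-1,1]$. Take for $S$ the truncated Chebyshev series of the latter, perturbed slightly if necessary to have degree $q$ and simple zeros. By Bernstein's theorem, $|\cC_q-\cC|\le K\varrho^{-q}$ in a fixed complex neighbourhood of $\Gamma$.

Within this neighbourhood, choose an arc $\Gamma'$ from $-\I$ to $\I$ through the left half-plane. Between $\Gamma'$ and $\Gamma$, replace $\Phi$ by $\Phi\cC$ and $v$ by $v\cC_q$. This moves both jumps to $\Gamma'$. For $w\in\Gamma'$, the only possible singular point of (\ref{LP}) in $\zeta\ge0$ is the rim. So the bounds on $\Phi^-$ are uniform up to the face of the disk, away from the rim. Lemma \ref{L2} with $\Sigma=\Gamma'$ completes the proof.
\end{proof}

\section{The black hole limit}
The Ernst potential of the extreme Kerr solution of mass $M$ is
\[f_{\rm e}=\frac{R-M-\I M\zeta/R}{R+M-\I M\zeta/R}.\]
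Its axis function is $m=M/(w-\I M)$. This corresponds in (\ref{mu}) to a single atom of mass $M$ at $x=M$.

\begin{theorem}\label{T2}
Every corotating regular disk of dust satisfies
\begin{equation}\label{JM1}
|J-M^2|\le M\rho_0.
\end{equation}
If $M\ge4\rho_0$, then also
\begin{equation}\label{JM2}
|J-M^2|\le8\rho_0^2\left[3+\ln(M/\rho_0)\right].
\end{equation}
Moreover, let $\cK$ be a compact set in the coordinates $(\rho/M,\zeta/M)$ that avoids the origin, and let $n\ge0$. There are constants $K,\delta_0>0$, the same for all such disks, for which
\begin{equation}\label{Kerr}
\|f-f_{\rm e}\|_{C^n(\cK)}\le K\left(\frac{\rho_0}{M}\right)^2\ln\frac{M}{\rho_0}
\qquad\mbox{whenever }\rho_0/M\le\delta_0.
\end{equation}
\end{theorem}

The proof has three steps. The disk has no prograde light ring. This gives one inequality for $\mu$, and the inequality forces almost all of $\mu$ into a single atom.

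\subsection{Absence of prograde light rings}
Light rings are critical points of $\Omega_\pm$. Counting them by an index is an idea of Cunha, Berti and Herdeiro \cite{CBH}.

\begin{lemma}\label{L3}
For a corotating disk, $\Omega_{+,\rho}<0$ on the whole plane $\zeta=0$, $\rho>0$.
\end{lemma}

\begin{proof}
On the disk, let $s$ be the unit vector in the $(t,\varphi)$-plane with $h(s,u)=0$ and $h(s,\partial_\varphi)>0$. Then $u+s$ is a positive multiple of $\ell_+$. From $h_{,\rho}(u,u)=0$ and $\mathrm{tr}(h^{-1}h_{,\rho})=2/\rho$ we get $h_{,\rho}(s,s)=2/\rho$. Condition (\ref{corot}) says $h_{,\rho}(u,\partial_\varphi)\ge0$, hence $h_{,\rho}(u,s)\ge0$. Therefore
\[-2\rho\,\Omega_{+,\rho}=h_{,\rho}(\ell_+,\ell_+)>0\quad\mbox{on the disk.}\]
By (i) and (ii), $\Omega_{+,\rho}<0$ also holds near the disk, near the axis, and for large $R$.

Remove these neighbourhoods from the half-plane $\rho>0$. Along the boundary of the remaining region, $\nabla\Omega_+$ has a negative $\rho$-component, so its winding number is zero. At a critical point, (\ref{null}) shows that the lowest nonconstant term in the Taylor series of $\Omega_+$ is a harmonic polynomial in two variables, of degree at least two. So every critical point is isolated and has negative index. Hence there are none. Since $\Omega_{+,\zeta}=0$ for $\zeta=0$, $\rho>\rho_0$, the derivative $\Omega_{+,\rho}$ cannot vanish there.
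\end{proof}

\subsection{An inequality for the measure}
For $s>\rho_0$ put
\[F_\pm(s)=\int\frac{d\mu(x)}{s\mp x},\qquad\mbox{so that}\qquad m(\pm\I s)=\mp\I F_\pm(s).\]

\begin{lemma}\label{L4}
For a corotating disk, $\mu$ is supported in $[-\rho_0,\infty)$, and
\begin{equation}\label{key}
\int\frac{d\mu(x)}{x+\rho_0}\le1.
\end{equation}
\end{lemma}

\begin{proof}
Take $w=-\I s$ with $s>\rho_0$. On $L_w$ we have $G_{,\zeta}=0$, so (\ref{ray}) is real. Put
\[p_\pm=\mp\,\frac{2\rho\,\Omega_{\pm,\rho}}{\Omega_+-\Omega_-}.\]
Then $n_{\pm,\rho}=\mp\frac{p_\pm}{2\rho}(n_+-n_-)$ and $G_{,\rho}n_\pm=\pm(n_\pm+p_\pm n_\mp)$. Equation (\ref{ray}) becomes
\begin{align*}
c_{+,\rho}&=\left[\frac{p_+}{2\rho}-\frac1{2(\rho+s)}\right]c_+-\frac{s\,p_-}{2\rho(\rho+s)}\,c_-,\\
c_{-,\rho}&=\frac{s\,p_+}{2\rho(\rho-s)}\,c_++\left[\frac{p_-}{2\rho}-\frac1{2(\rho-s)}\right]c_-.
\end{align*}
By Lemma \ref{L3}, $p_+>0$. The bounded solution can be taken real, and it has $c_-=p_+c_+$ at $\rho=s$. So the continuous angle $\Theta=\arg(c_++\I c_-)$ may be started in $(0,\pi/2)$. Wherever $c_-=0$, the second equation gives $\Theta_{,\rho}>0$. Thus $\Theta$ stays positive. Its limit $\Theta_\infty(s)$ at $\rho=\infty$ is nonnegative and continuous in $s$. By (\ref{far}),
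\[\tan\Theta_\infty=\frac{1-F_-}{1+F_-}.\]

To fix the branch, let $s\to\infty$. For $p_\pm=1$ the system is scale invariant and has the constant solution $c_+=c_-$. By (ii), $p_\pm=1+O(1/\rho)$. In the variable $\rho/s$ this is a perturbation of order $1/s$, integrable at infinity. Hence $\Theta\to\pi/4$ uniformly on the ray.

It follows that $\Theta_\infty=\pi/4-\arctan F_-$ for large $s$. This identity persists as $s$ decreases, as long as $F_-$ is finite, and it gives $F_-\le1$. An atom at $x<-\rho_0$ would drive $F_-$ to $+\infty$, so there is none. Letting $s\to\rho_0$ gives (\ref{key}).
\end{proof}

The extreme Kerr measure gives equality in (\ref{key}) with $\rho_0=0$.

\subsection{Proof of Theorem \ref{T2}}
\emph{The atom.} For $s>\rho_0$ we have $0<F_-\le1$. By Lemma \ref{L1}(b), the function
\[1-m\tilde m\big|_{w=\I s}=1+F_+F_-\]
has no zero. It tends to $-\infty$ on the left of an atom and to $+\infty$ on the right. Two atoms in $(\rho_0,\infty)$ would force a zero between them, so there is at most one.

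If there is none, (\ref{key}) gives $M\le2\rho_0$, and $J\le M\rho_0$ is clear. Otherwise let the atom have position $x_1$ and mass $M_1$, and put $M_2=M-M_1$. For $\rho_0<s<x_1$,
\[\frac{M_1}{x_1-s}\ge-F_+>\frac1{F_-}\ge1.\]
Hence $x_1\le M_1+\rho_0$. On the other hand, (\ref{key}) implies
\[\frac{M_1}{x_1+\rho_0}+\frac{M_2}{2\rho_0}\le1.\]
This gives $x_1\ge M_1-\rho_0$ and $M_2\le2\rho_0$. Combined with the upper bound on $x_1$, it also gives $M_2(M_1+2\rho_0)\le4\rho_0^2$. Therefore
\begin{equation}\label{atom}
|x_1-M_1|\le\rho_0,\qquad M_2\le4\rho_0^2/M.
\end{equation}
In particular $J\le M_1x_1+M_2\rho_0\le M^2+M\rho_0$. In both cases, Jensen's inequality applied to (\ref{key}) gives $M\le J/M+\rho_0$. This proves (\ref{JM1}).

\medskip\noindent
\emph{Its position.} Let $M\ge4\rho_0$, so that the atom is present. Write $m=M_1/(w-\I x_1)+m_2$. By Lemma \ref{L1}(b) and (\ref{refl}), the function
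\[N(w)=\frac{w^2+x_1^2}{w^2}\,(1-m\tilde m)=1+\frac{x_1^2-M^2}{w^2}+\dots\]
is holomorphic and has no zeros in $|w|>\rho_0$. We have
\[w^2N=w^2+x_1^2-\big[M_1+(w-\I x_1)m_2\big]\big[M_1+(w+\I x_1)\tilde m_2\big].\]
On $|w|=2\rho_0$, the bounds (\ref{atom}) give $|m_2|,|\tilde m_2|\le4\rho_0/M$ and $|w\pm\I x_1|\le2M$. Hence
\[|w^2N|\le18M\rho_0+69\rho_0^2\le36M\rho_0,\qquad\mbox{so}\qquad|N|\le9M/\rho_0.\]
Carath\'eodory's inequality says that if a holomorphic function in the unit disk vanishes at $0$ and has real part at most $L$, then its Taylor coefficients have modulus at most $2L$. Applied to $\ln N$ in the variable $2\rho_0/w$, it gives
\begin{equation}\label{x1}
M\,|x_1-M|\le|x_1^2-M^2|\le8\rho_0^2\ln(9M/\rho_0).
\end{equation}
Finally,
\[|J-M^2|\le M|x_1-M|+M_2(x_1+\rho_0)\le\rho_0^2\,[8\ln(9M/\rho_0)+6],\]
which implies (\ref{JM2}).

\medskip\noindent
\emph{The field.} Use units with $M=1$. Choose a circle $\Sigma$ about $w=0$ whose radius is less than $\min_\cK R$, and let $\rho_0$ be less than half this radius. Put
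\[\Psi'=\frac1w\begin{pmatrix}w-\I x_1&(w+\I x_1)\tilde m\\(w-\I x_1)m&w+\I x_1\end{pmatrix},\qquad
\Psi_{\rm e}=\frac1w\begin{pmatrix}w-\I&1\\1&w+\I\end{pmatrix}.\]
Both matrices are holomorphic outside $\Sigma$ and equal to $1$ at infinity, and $\det\Psi_{\rm e}=1$. By (\ref{atom}) and (\ref{x1}), for small $\rho_0$,
\[|\Psi'-\Psi_{\rm e}|\le K\rho_0^2\ln(1/\rho_0)\quad\mbox{on }\Sigma.\]
Let $E_{\rm e}$ be the matrix $E$ of the extreme Kerr solution. Lemma \ref{L1}(c) holds for this solution too, since its proof uses only analyticity of the metric near the path of integration.

Apply Lemma \ref{L2} as follows. Take $\Phi=E_{\rm e}$ inside $\Sigma$ and $\Phi=E_{\rm e}\Psi_{\rm e}$ outside. Take for $v$ the first row of $E$ inside and of $E\Psi'$ outside. The jumps are $\Psi_{\rm e}$ and $\Psi'$, and $c'/c$ is the Ernst potential of the disk. The constants involve only $E_{\rm e}$ and $\Sigma$, so they do not depend on the disk. This proves (\ref{Kerr}).\hfill$\square$

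\section{Discussion}
Theorem \ref{T1} starts from a disk and constructs $g$ and $\xi$. It shows that the B\"acklund ansatz is no restriction whenever the boundary value problem has a regular solution. The loss of analyticity contemplated in \cite{AKMN} does not occur for an analytic disk. It would require the two off-diagonal entries of the jump matrix to vanish at different places or to different orders, and (\ref{Abel}) excludes this.

The theorem does not assert that a disk exists for each prescribed $\sigma_p$ or $\Omega$. Indeed, some densities admit none even in Newtonian theory \cite{A01}. Nor does it address the convergence of the Newton--Raphson iteration used there.

The proof of Theorem \ref{T2} uses the matter model only through two facts: $\beta_\pm\ge0$, and $\Omega_{+,\rho}<0$ on the disk. It therefore applies to any nontrivial thin disk with (i), (ii) and these two properties. The theorem shows that $\rho_0/M\to0$ forces $M^2/J\to1$ and the extreme Kerr field. The converse implication and the strict inequality $M^2<J$ are suggested by the numerical results of \cite{AM00,A01}, but they are not proved here.

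\begin{appendix}
\section{Algebraic properties of the linear problem}
Put $\eta=\zeta+\I\rho$, $I=G/\rho$ and $\Pi_\pm=\frac12(1\pm I)$. Then $I^2=1$, and derivatives of $I$ anticommute with $I$. One has
\[H_{,\eta}=\tfrac12\Pi_++\I\rho\,\Pi_+I_{,\eta},\qquad
H_{,\bar\eta}=\tfrac12\Pi_-+\I\rho\,\Pi_-I_{,\bar\eta},\]
and (\ref{LP}) is equivalent to
\begin{equation}\label{LP2}
d\psi=\left[\frac{H_{,\eta}\,d\eta}{w-\eta}+\frac{H_{,\bar\eta}\,d\bar\eta}{w-\bar\eta}\right]\psi.
\end{equation}
The vacuum equation reads
\[\I\rho\,I_{,\eta\bar\eta}=\tfrac14(I_{,\eta}-I_{,\bar\eta})-\tfrac{\I\rho}{2}\,I\,(I_{,\eta}I_{,\bar\eta}+I_{,\bar\eta}I_{,\eta}).\]
With it, each of $\partial_{\bar\eta}H_{,\eta}$, $\partial_\eta H_{,\bar\eta}$ and $-[H_{,\eta},H_{,\bar\eta}]/(2\I\rho)$ equals
\[\tfrac14(\Pi_-I_{,\bar\eta}-\Pi_+I_{,\eta})+\tfrac{\I\rho}{2}(\Pi_-I_{,\bar\eta}I_{,\eta}-\Pi_+I_{,\eta}I_{,\bar\eta}).\]
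These equalities are the integrability conditions for $H$ and for (\ref{LP2}).

Next let $W=w-\zeta+\I G=(w-\bar\eta)\Pi_++(w-\eta)\Pi_-$. Then
\[r\,\partial_\eta\frac Wr+\frac{W\,\overline{H_{,\bar\eta}}}{w-\eta}
=\I\rho\,\Pi_+I_{,\eta}+\frac{w-\bar\eta}{2(w-\eta)}\,\Pi_+=\frac{H_{,\eta}W}{w-\eta}.\]
The same identity holds with $\eta\leftrightarrow\bar\eta$ and $\Pi_+\leftrightarrow\Pi_-$. Hence (\ref{star}) maps solutions to solutions.

\section{The solutions near the singular point}
This appendix proves Lemma \ref{L1}. Let $\cR_0$ be the value of $\cR$ at $P_w$. For $x\ne0$,
\[\cR_0=\frac1{2\rho}\,(x+G)\left(G_{,\rho}+\I\,\frac x\rho\,G_{,\zeta}\right),\]
and for $x=0$ it is the axis value of $H_{,\zeta}$. In both cases $\cR_0$ has trace $1$ and rank one. It is a projector onto the real line $\mathrm{im}(x+G)$.

\emph{Bounded solutions.} With $y=|r|$, equation (\ref{ray}) is $y\,\psi_{,y}=-\cR\psi$. By (i), $\cR-\cR_0=O(y^\gamma)$ for some $\gamma>0$. For $\psi_0\in\ker\cR_0$, a bounded solution is given by the Volterra equation
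\[\psi(y)=\psi_0-\int_0^y\Big[1-\cR_0+\frac{y'}{y}\,\cR_0\Big](\cR-\cR_0)\,\psi(y')\,\frac{dy'}{y'}.\]
Under a change $\delta w$, the matrix $\cR-\cR_0$ changes by $O(y^{\gamma/2}|\delta w|^{\gamma/2})$. So the iteration converges to a solution that is H\"older continuous in $w$. Not all solutions are bounded, because a fundamental matrix has determinant proportional to $1/r$.

\emph{Analyticity.} If $P_w$ lies outside the disk, use $(r^2,\zeta)$ as coordinates near it. The coefficients $\cR$ and $H_{,\rho}/\rho$ are analytic in $(r^2,\zeta,w)$, and $\cR$ is a projector of rank one on the complex hypersurface $r^2=0$. The equation in $r^2$ therefore has a regular singular point with exponents $0$ and $-\frac12$.

The Frobenius method gives an analytic solution, unique up to a factor depending on $(\zeta,w)$. By compatibility, the equation in $\zeta$ reduces to a regular linear equation for this factor. So the bounded solution is analytic near $P_w$, jointly with $w$, and it is single-valued in $(\rho,\zeta)$. It follows that $m$ is meromorphic. For real $w>0$, the absence of a pole in (\ref{axis}) requires $A(f-1)+B(f+1)=0$ at $\zeta=w$. This proves (a).

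If $w$ lies on the cut, the path of integration for $E$ passes through $P_w$. There $\psi$ is jointly analytic, and elsewhere on the path the system is regular. So $\psi$ is holomorphic across the cut, and by (\ref{star}) so is $r\psi^*$. This proves (c).

\emph{Independence.} At $P_w$, the vector $\overline{\psi(\overline w)}$ is not in $\mathrm{im}(-x+G)=\ker(x+G)$, since this real line is the image of the projector belonging to $\overline w$. Thus $r\psi^*=\I(x+G)\overline{\psi(\overline w)}$ is a nonzero vector in $\mathrm{im}\,\cR_0$, whereas $\psi\in\ker\cR_0$. Since $\det(\psi,r\psi^*)=\I(A\tilde A-B\tilde B)$, this proves (b).

\section{Analyticity of $g$ and $\xi$}
Let the disk be analytic, with $\rho_0=1$, and put $\sigma_3=\diag(1,-1)$. Along a loop around $P_w$, the solution $\psi$ is unchanged and $\psi^*$ changes sign. The monodromy matrix of $E$ is therefore
\[\cS(w)=\Psi\sigma_3\Psi^{-1}.\]
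By analytic continuation this also holds for $\Re w<0$. In that case $P_w$ lies below the plane $\zeta=0$, and $E$ is continued through this plane outside the disk. The diagonal entries of $\cC$ are equal, so $\sigma_3\cC\sigma_3=\cC^{-1}$. Hence, on $\Gamma$,
\[\cS^+\cS^-=T^2,\qquad T=\Psi^+(\Psi^-)^{-1}=\Psi^-\cC(\Psi^-)^{-1}.\]

\emph{The product $\cS^+\cS^-$ extends holomorphically to a neighbourhood of $\Gamma$.} At interior points of $\Gamma$ each factor does so. Indeed, the metric continues through the faces, and the Frobenius argument of appendix B applies to the continued metric.

Near $w=\pm\I$, pull (\ref{LP2}) back to a small disk $|\tau|\le\tau_0$. The forms $H_{,\eta}d\eta$ and $H_{,\bar\eta}d\bar\eta$ are built from $G$ and its differential in a conformally covariant way, so they are analytic in $\tau$ and $\overline\tau$. For $w=\I x$ with $|x|$ slightly less than $1$, the pulled-back system has exactly two singular points,
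\[\tau=\pm\I\sqrt{1-|x|},\]
one on each face. Their monodromy matrices, with base point $\tau_0$, are $\cS^+$ and $\cS^-$. So $\cS^+\cS^-$ is the monodromy along the circle $|\tau|=\tau_0$, suitably oriented. On this circle the system is regular and holomorphic in $w$ for all $w$ near $\pm\I$, and so is $E$ at the base point. This proves the claim.

Since $\det T=1$ and $\mathrm{tr}\,T=2\cosh\theta>0$, the Cayley--Hamilton theorem gives
\[T=\frac{1+T^2}{\sqrt{2+\mathrm{tr}\,T^2}}.\]
So $T$ extends holomorphically as well. The matrix $\Psi^{-1}T\Psi$ is then holomorphic near $\Gamma$, off $\Gamma$ itself, and it has the same continuous boundary value $\cC$ from both sides. By Morera's theorem, $\cC$ is holomorphic near the closed segment.

The quotient $\cC_{12}/\cC_{21}$ is thus meromorphic. It is finite and positive on all of $[-1,1]$, by the proof of Proposition \ref{P2}. Its logarithm $2x\,\xi(x^2)$ is analytic and odd, so $\xi$ is analytic on $[0,1]$. Finally, $\sinh\theta=e^{x\xi}\,\cC_{21}$ is analytic and even, so $g$ is analytic on $[0,1]$.
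\end{appendix}

\begin{thebibliography}{99}
\bibitem{BW} Bardeen, J.~M., and Wagoner, R.~V. (1971). {\it Astrophys. J.} {\bf 167}, 359.
\bibitem{NM95} Neugebauer, G., and Meinel, R. (1995). {\it Phys. Rev. Lett.} {\bf 75}, 3046.
\bibitem{AM00} Ansorg, M., and Meinel, R. (2000). {\it Gen. Rel. Grav.} {\bf 32}, 1365; gr-qc/9910045.
\bibitem{A01} Ansorg, M. (2001). {\it Gen. Rel. Grav.} {\bf 33}, 309; gr-qc/0006045.
\bibitem{AKMN} Ansorg, M., Kleinw\"achter, A., Meinel, R., and Neugebauer, G. (2002). {\it Phys. Rev. D} {\bf 65}, 044006; gr-qc/0109094.
\bibitem{M06} Meinel, R. (2006). {\it Class. Quantum Grav.} {\bf 23}, 1359; gr-qc/0506130.
\bibitem{KC} Kinnersley, W., and Chitre, D.~M. (1978). {\it J. Math. Phys.} {\bf 19}, 1926.
\bibitem{HE} Hauser, I., and Ernst, F.~J. (1981). {\it J. Math. Phys.} {\bf 22}, 1051.
\bibitem{NM03} Neugebauer, G., and Meinel, R. (2003). {\it J. Math. Phys.} {\bf 44}, 3407.
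\bibitem{KR} Klein, C., and Richter, O. (1999). {\it J. Geom. Phys.} {\bf 30}, 331; gr-qc/9811039.
\bibitem{LF} Lenells, J., and Fokas, A.~S. (2011). {\it Nonlinearity} {\bf 24}, 177; arXiv:0911.1898.
\bibitem{Rem} Remling, C. (2018). {\it Spectral Theory of Canonical Systems} (De Gruyter, Berlin).
\bibitem{BS} Beig, R., and Simon, W. (1981). {\it Proc. R. Soc. Lond. A} {\bf 376}, 333.
\bibitem{N80} Neugebauer, G. (1980). {\it J. Phys. A} {\bf 13}, L19.
\bibitem{Kor} Kordas, P. (1995). {\it Class. Quantum Grav.} {\bf 12}, 2037.
\bibitem{MN95} Meinel, R., and Neugebauer, G. (1995). {\it Class. Quantum Grav.} {\bf 12}, 2045.
\bibitem{Deift} Deift, P. (1999). {\it Orthogonal Polynomials and Random Matrices: A Riemann--Hilbert Approach} (Courant Lecture Notes 3, New York).
\bibitem{CBH} Cunha, P.~V.~P., Berti, E., and Herdeiro, C.~A.~R. (2017). {\it Phys. Rev. Lett.} {\bf 119}, 251102.
\end{thebibliography}
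\end{document}
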